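\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\title[Frobenius splitting via anticanonical rings]
{Frobenius splitting for Fano threefolds via anticanonical rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dv}{div}
\newcommand{\Syz}{\mathrm{Syz}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
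\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\begin{abstract}
We give a short proof of Tanaka's theorem that smooth Fano threefolds are
globally $F$-regular for $p>11$ and globally quasi-$F$-regular for $p>5$.
Both bounds are read off from the degrees of the syzygies of the anticanonical ring.
We also recover his bounds for each genus, and improve the one for genus $10$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Frobenius splitting \cite{MR85} and its Witt vector variant, quasi-$F$-splitting \cite{Yob19},
are among the main sources of vanishing theorems in positive characteristic.
A Fano variety may fail to have either property when the characteristic is small,
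and one would like to know how small.
For smooth del Pezzo surfaces, $F$-splitting can fail only for $p \leq 5$ \cite{Har98}.
For threefolds, Kawakami and Tanaka \cite{KTII} treated all cases except that
of an anticanonically embedded threefold with $\Pic X=\Z K_X$,
and Tanaka \cite{Tan26} completed the answer.
The aim of this article is to give a simpler proof of his theorem.

\begin{thm}[Theorem \ref{t main}; {\cite[Theorem 1.1]{Tan26}}]\label{intro main}
For a smooth Fano threefold $X$ over an algebraically closed field of characteristic $p>0$,
we have the following.
\begin{enumerate}
\item $X$ is globally $F$-regular when $p>11$.
\item $X$ is globally quasi-$F$-regular when $p>5$.
\end{enumerate}
\end{thm}

\begin{rem}
Neither bound can be lowered, because of the double cover of $\P^3$ branched along the Fermat sextic
\cite[Examples 8.4 and 8.7]{KTII}.
\end{rem}

A Fano threefold $X$ is called {\em prime} if $\Pic X=\Z K_X$, and its {\em genus} is
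$g:=\frac12(-K_X)^3+1$.
The proof in \cite{Tan26} treats prime Fano threefolds one genus at a time.
For $g\geq 7$, it starts from Mukai's models in positive characteristic \cite{KanT26a}, \cite{KanT26b}
and computes cohomology on the ambient homogeneous spaces,
using the strong linkage principle and good filtrations.
Our proof of Theorem \ref{intro main} uses neither these models nor representation theory,
and the genus plays no role in it.
Keeping track of the genus, we obtain the following refinement.

\begin{thm}[Theorem \ref{t prime}, Theorem \ref{t three}]\label{intro prime}
A prime Fano threefold of genus $g$ is globally $F$-regular (GFR),
resp.\ globally quasi-$F$-regular (GQFR), in the following characteristics:
\[
\begin{array}{c|ccccc}
g & 2 & 3 & 4 & 5,\,6 & \geq 7\\
\hline
\text{GFR} & p>11 & p>7 & p>5 & p>3 & p>2\\
\text{GQFR} & p>5 & p>3 & p>2 & p>0 & p>0
\end{array}
\]
\end{thm}

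This contains \cite[Theorem 1.4]{Tan26} and adds global $F$-regularity for $(g,p)=(10,3)$.

\subsection{Overview of the proofs}

Assume that $|-K_X|$ is base point free, as is the case when $\rho(X)=1$, and set $\MO_X(1):=\MO_X(-K_X)$.
The Cartier operator (Proposition \ref{p criterion}) reduces Theorem \ref{intro main} to two statements.
\begin{enumerate}
\item[(I)] $H^2(X,\Omega^1_X(m))=0$ for $m\geq 6$.
\item[(II)] $H^1(X,\Omega^2_X(m))=0$ for $m\geq 12$, when $p>3$.
\end{enumerate}
The anticanonical ring $R=\bigoplus_m H^0(X,\MO_X(m))$ is Cohen--Macaulay,
and its quotient by four general elements of degree one vanishes in degrees $>3$.
It follows that the generators of $R$, its equations, and its next two modules of syzygies
have degrees at most
\[
3,\qquad 6,\qquad 9,\qquad 12.
\]
The equations and syzygies resolve the conormal bundle $\cC$ of the punctured cone over $X$ by sums of
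the line bundles $\MO_X(j)$, which have no $H^1$ and no $H^2$.
Hence $H^3(X,\cC(j))$, $H^2(X,\cC(j))$, and $H^1(X,\cC(j))$ vanish for $j\geq 6$, $j \geq 9$, and $j \geq 12$,
respectively.
The conormal sequence now gives (I), and its exterior square gives (II).
This is carried out in Section \ref{s main}.

Sections \ref{s prime} and \ref{s three} are needed only for Theorem \ref{intro prime}.
In Section \ref{s prime}, we insert the degrees of the syzygies of a canonical curve into the same estimate.
This leaves the case $p=3$, $g\geq 7$, for which we sharpen the three bounds on $\cC$ in Section \ref{s three}.

\subsection{Relation to earlier work}

We share with \cite{Tan26} the Cartier operator criterion of \cite{KTT22}, \cite{KTII} and
the background results collected in Theorem \ref{t known}.
The deepest of these is Akizuki--Nakano vanishing \cite{KTI}, \cite{KTII},
whose proof depends on the classification of Fano threefolds; we do not reprove it.
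The splitting theorems of \cite{KTII} are quoted in \cite{Tan26} whenever $X$ is not prime or $|-K_X|$ is not very ample.
We quote them only when $|-K_X|$ has a base point.

For intersections of quadrics, the conormal argument for $H^2(X,\Omega^1_X(m))$ is \cite[Proposition 3.1]{Tan26},
and it was our starting point.
The exterior square of a conormal sequence is also used in \cite{Tan26}, for $g \geq 6$ inside a homogeneous space.
Our observation is that the syzygies of $R$ make it usable in the affine space containing the cone.
The description of conormal modules by syzygies modulo Koszul relations goes back to \cite{LS67}.
The sources of the ideas in Section \ref{s three} are indicated there.

\section{Preliminaries}

\subsection{Notation}\label{ss notation}

\begin{enumerate}
\item The base field $k$ is algebraically closed of characteristic $p>0$, and $F$ is the absolute Frobenius morphism.
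\item Fano threefolds are smooth and projective.
On a Fano threefold $X$, we write $\cG(m):=\cG\otimes\MO_X(-mK_X)$ for a coherent sheaf $\cG$.
\item A smooth projective variety $X$ is {\em globally $F$-regular} if, for each effective divisor $D$,
the map $\MO_X\to F^e_*\MO_X(D)$ splits for some $e>0$.
For quasi-$F$-splitting and global quasi-$F$-regularity, see \cite{Yob19}, \cite{KTT22}, \cite{KTT24}.
\item\label{i chase}
Let $\cG_2\to\cG_1\to\cG_0\to\cG\to 0$ be an exact sequence of coherent sheaves on a threefold $X$, and let $1\leq i\leq 3$.
If $H^{i+\ell}(X,\cG_\ell)=0$ for $0\leq \ell\leq 3-i$, then $H^i(X,\cG)=0$.
To see this, break the sequence into short exact sequences and use the right exactness of $H^3(X,-)$.
\end{enumerate}

\subsection{Fano threefolds}

\begin{thm}\label{t known}
Let $X$ be a Fano threefold of genus $g$.
\begin{enumerate}
\item $H^j(X,\Omega^i_X(-m))=0$ for $i+j<3$ and $m>0$.
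\item If $\rho(X)=1$, then $|-K_X|$ is base point free.
\item If $\rho(X)>1$ and $p>5$, then $X$ is $F$-split.
\item If $X$ is prime and $g\geq 4$, then $|-K_X|$ embeds $X$ in $\P^{g+1}$.
If moreover $g\geq 5$, then the image is an intersection of quadrics.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Theorem B of \cite{KTI} and \cite{KTII}, and (3) is contained in \cite[Theorem G]{KTII}.
For (2) and (4), see \cite[Theorems 1.1 and 1.2]{Tan23}.
\end{proof}

By Serre duality, the case $i=0$ of (1) gives
\begin{equation}\label{e ACM}
\begin{gathered}
H^1(X,\MO_X(m))=H^2(X,\MO_X(m))=0\quad\text{for all } m\in\Z,\\
H^3(X,\MO_X(m))=0\quad\text{for all } m\geq 0.
\end{gathered}
\end{equation}
In particular, $h^0(X,\MO_X(1))=g+2$ by the Riemann--Roch theorem.

The next two statements are known (for the second, see \cite[Propositions 2.15 and 2.20]{KTII}).
We recall the arguments.

\begin{lem}\label{l regular}
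An $F$-split (resp.\ quasi-$F$-split) Fano threefold $X$ is globally $F$-regular
(resp.\ globally quasi-$F$-regular).
\end{lem}

\begin{proof}
The quasi-$F$-split case is \cite[Corollary 7.6]{KTT24}, which applies to every smooth Fano variety.
Let $X$ be $F$-split and let $D$ be an effective divisor.
As $X$ is smooth, $\MO_X\to F^e_*\MO_X(D)$ splits locally for some $e$.
Its cokernel $\cG$ is locally free, so $H^2(X,\cG(-p^r))=0$ for $r\gg 0$.
Hence both maps in
\[
H^3(X,\MO_X(K_X))\to H^3(X,\MO_X(p^rK_X))\to H^3(X,\MO_X(p^{r+e}K_X+D))
\]
are injective. By Serre duality, $\MO_X\to F^{r+e}_*\MO_X(D)$ splits.
\end{proof}

\begin{prop}\label{p criterion}
Let $X$ be a Fano threefold with $H^2(X,\Omega^1_X(m))=0$ for all $m\geq p$.
\begin{enumerate}
\item $X$ is globally quasi-$F$-regular.
\item If also $H^1(X,\Omega^2_X(p))=0$, then $X$ is globally $F$-regular.
\end{enumerate}
\end{prop}

\begin{proof}
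Let $B^i_n\subset Z^i_n\subset F^n_*\Omega^i_X$ be the sheaves of iterated boundaries and cycles, with $Z^i_0=\Omega^i_X$.
The Cartier operator gives exact sequences of vector bundles \cite[Subsection 2.2]{KTII}
\[
0\to B^i_n\to Z^i_n\to\Omega^i_X\to 0,\qquad
0\to Z^i_n\to F_*Z^i_{n-1}\to B^{i+1}_1\to 0.
\]
Let $q=p^r$ with $r\geq 0$. Neither $\Omega^2_X(-q)$ nor $B^3_1(-q)\subset F_*(\Omega^3_X(-pq))$ has a nonzero section, so
\[
H^1(X,B^2_1(-q))\hookrightarrow H^1(X,Z^2_1(-q))\hookrightarrow H^1(X,\Omega^2_X(-pq))
\simeq H^2(X,\Omega^1_X(pq))^\vee=0.
\]
Together with $H^1(X,\Omega^1_X(-1))=0$, this yields
\begin{multline*}
H^2(X,B^1_n(-1))\hookrightarrow H^2(X,Z^1_n(-1))\hookrightarrow H^2(X,Z^1_{n-1}(-p))\hookrightarrow\cdots\\
\hookrightarrow H^2(X,\Omega^1_X(-p^n))\simeq H^1(X,\Omega^2_X(p^n))^\vee.
\end{multline*}
The last group is zero for $n\gg 0$, and for $n=1$ in case (2).
For such $n$, Serre duality gives $\Ext^1(B^1_n,\MO_X)=0$.
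Now $X$ is $n$-quasi-$F$-split precisely when a certain extension of $B^1_n$ by $\MO_X$ splits \cite{Yob19}, \cite{KTT22},
and for $n=1$ this extension is $0\to\MO_X\to F_*\MO_X\to B^1_1\to 0$.
We conclude by Lemma \ref{l regular}.
\end{proof}

\section{Anticanonical rings and the main theorem}\label{s main}

\begin{nota}\label{n ring}
Let $X$ be a Fano threefold such that $|-K_X|$ is base point free.
\begin{enumerate}
\item Choose a minimal set of homogeneous algebra generators to write
\[
R:=\bigoplus_{m\geq 0}H^0(X,\MO_X(m))=S/I,\qquad S=k[x_1,\dots,x_n],\qquad w_i:=\deg x_i.
\]
We arrange that $x_1,\dots,x_4$ have degree one and no common zero on $X$.
\item Let $\cdots\to L_2\to L_1\to S$ be the minimal graded free resolution of $R$ over $S$.
Set $d_0:=\max_i w_i$. For $i\geq 1$, let $d_i$ be the largest degree of a basis element of $L_i$,
with $d_i:=0$ if $L_i=0$.
\item Set $\cE_0:=\bigoplus_i\MO_X(-w_i)$.
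Let $\cE_i$ ($i\geq 1$) and $\cC$ be the sheaves on $X=\Proj R$ associated with $L_i\otimes_SR$ and $I/I^2$.
Thus each $\cE_i$ is a direct sum of line bundles $\MO_X(-j)$ with $j\leq d_i$.
\item Set $\Syz:=\Ker(L_1\to I)$. Let $\Kos\subset\Syz$ be the module of Koszul relations,
i.e., the image of the Koszul differential $\wedge^2L_1\to L_1$.
\end{enumerate}
\end{nota}

\begin{lem}\label{l degrees}
In Notation \ref{n ring}, the ring $R$ is Gorenstein with $\omega_R\simeq R(-1)$, and
\[
d_0\leq 3,\qquad d_i\leq id_0+3\quad(i\geq 1).
\]
\end{lem}

\begin{proof}
By \eqref{e ACM}, $R$ is Cohen--Macaulay, and its canonical module is $\bigoplus_mH^0(X,\omega_X(m))=R(-1)$.
So $x_1,\dots,x_4$ is a regular sequence, and $\overline R:=R/(x_1,\dots,x_4)$ is an Artinian Gorenstein ring
with socle in degree $-1+4=3$. In particular, $\overline R_{>3}=0$.
As $x_5,\dots,x_n$ minimally generate $\overline R$, we get $d_0\leq 3$.
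Moreover,
\[
L_i\otimes_Sk=\Tor^S_i(R,k)\simeq\Tor^{k[x_5,\dots,x_n]}_i(\overline R,k)
\]
is the $i$-th homology of the Koszul complex of $x_5,\dots,x_n$ on $\overline R$.
The $i$-th term of this complex vanishes in degrees $>id_0+3$.
\end{proof}

\begin{lem}\label{l sequences}
In Notation \ref{n ring}, there are exact sequences of vector bundles
\begin{gather}
0\to\cM\to\cE_0\xrightarrow{(w_ix_i)}\MO_X\to 0,\label{e Euler}\\
0\to\cC\to\cM\to\Omega^1_X\to 0,\label{e conormal}\\
\cE_3\oplus\wedge^2\cE_1\to\cE_2\to\cE_1\to\cC\to 0.\label{e resolution}
\end{gather}
Moreover, $\cK:=\Ker(\cE_1\to\cC)$ is the sheaf associated with $\Syz/\Kos$.
\end{lem}

\begin{proof}
The punctured cone $U:=\Spec R\setminus\{R_+\}$ is a $\mathbb G_m$-torsor over $X$, and hence smooth.
Let $\cP$ be the bundle on $X$ to which $\Omega^1_U$ descends.
The conormal sequence of $U$ in $\Spec S$ and the cotangent sequence of $U\to X$ descend to
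\[
0\to\cC\to\cE_0\to\cP\to 0,\qquad 0\to\Omega^1_X\to\cP\to\MO_X\to 0.
\]
Here $\cP\to\MO_X$ is contraction with the Euler vector field, so it sends $dx_i$ to $w_ix_i$.
This gives \eqref{e Euler} and \eqref{e conormal}.

The module $\Syz/\Kos$ is the first Koszul homology of the generators of $I$, so it is killed by $I$.
It is the cokernel of a graded map $L_3\oplus\wedge^2L_1\to L_2$.
On the other hand, the kernel of $L_1/IL_1\to I/I^2$ is $\Syz/(\Syz\cap IL_1)$.
It remains to check that $\Kos=\Syz\cap IL_1$ at each point of $U$.
Since $U$ is smooth, the localisation of $L_1$ has a basis which maps to $(f_1,\dots,f_c,0,\dots,0)$
for a regular sequence $f_1,\dots,f_c$.
In this basis, both modules are the direct sum of the Koszul relations among $f_1,\dots,f_c$
and one copy of $I$ for each zero entry.
\end{proof}

\begin{prop}\label{p vanishing}
In Notation \ref{n ring}, set $N:=\max\{2d_1,\ d_0+d_2,\ d_3\}$.
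\begin{enumerate}
\item $H^2(X,\Omega^1_X(m))=0$ for $m\geq d_1$.
\item Assume $p>\max\{2,d_0\}$. Then $H^1(X,\Omega^2_X(m))=0$ if $m>d_1$ and
\begin{enumerate}
\item[(i)] $H^3(X,\cC(j))=0$ for $j\geq m-d_1$,
\item[(ii)] $H^2(X,\cC(j))=0$ for $j\geq m-d_0$, and
\item[(iii)] the map $H^1(X,\cC\otimes\cE_0(m))\to H^1(X,\cC(m))$ given by \eqref{e Euler} is surjective.
\end{enumerate}
\item Assume $p>\max\{2,d_0\}$. Then $H^1(X,\Omega^2_X(m))=0$ for $m\geq N$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Subsection \ref{ss notation}(\ref{i chase}) to \eqref{e resolution}. By \eqref{e ACM}, we obtain
\begin{equation}\label{e C}
\begin{aligned}
H^3(X,\cC(j))&=0\quad\text{for } j\geq d_1,\\
H^2(X,\cC(j))&=0\quad\text{for } j\geq d_2,\\
H^1(X,\cC(j))&=0\quad\text{for } j\geq\max\{d_3,2d_1\}.
\end{aligned}
\end{equation}
Hence (2) implies (3).
By \eqref{e Euler} and \eqref{e ACM}, $H^2(X,\cM(m))=0$ for every $m$.
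So \eqref{e conormal} embeds $H^2(X,\Omega^1_X(m))$ in $H^3(X,\cC(m))$, which proves (1).

We turn to (2). As $p\neq 2$, the locally split sequence \eqref{e conormal} induces an exact sequence
\[
\cC\otimes\cC\to\cC\otimes\cM\to\wedge^2\cM\to\Omega^2_X\to 0,
\]
whose first map is $a\otimes b\mapsto a\otimes b+b\otimes a$. Thus we need
\[
H^3(X,\cC\otimes\cC(m))=H^2(X,\cC\otimes\cM(m))=H^1(X,(\wedge^2\cM)(m))=0.
\]
The first group is a quotient of $H^3(X,\cC\otimes\cE_1(m))$, which is zero by (i).
The second is zero by (ii), (iii), and the sequence \eqref{e Euler} tensored with $\cC(m)$.
For the third, use the sequence $0\to\wedge^2\cM\to\wedge^2\cE_0\to\cM\to 0$ induced by \eqref{e Euler}.
It identifies $H^1(X,(\wedge^2\cM)(m))$ with the middle homology of
\[
H^0(X,(\wedge^2\cE_0)(m))\to H^0(X,\cE_0(m))\to H^0(X,\MO_X(m)).
\]
This is the degree $m$ part of the Koszul complex of $w_1x_1,\dots,w_nx_n$ on $R$.
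Since each $w_i$ is invertible in $k$, the homology is $\Tor^S_1(R,k)_m$, which is zero for $m>d_1$.
\end{proof}

\begin{thm}\label{t main}
A Fano threefold $X$ is globally quasi-$F$-regular if $p>5$, and globally $F$-regular if $p>11$.
\end{thm}

\begin{proof}
Assume $p>5$. If $|-K_X|$ has a base point, then $X$ is $F$-split by Theorem \ref{t known}(2)(3),
and Lemma \ref{l regular} applies.
Otherwise, Lemma \ref{l degrees} bounds $d_0,d_1,d_2,d_3$ by $3,6,9,12$, so $N\leq 12$.
By Proposition \ref{p vanishing}, we have $H^2(X,\Omega^1_X(m))=0$ for $m\geq 6$ and
$H^1(X,\Omega^2_X(m))=0$ for $m\geq 12$.
Now apply Proposition \ref{p criterion}.
\end{proof}

\section{Prime Fano threefolds}\label{s prime}

From now on, $X$ is a prime Fano threefold of genus $g$.
Notation \ref{n ring} applies by Theorem \ref{t known}(2).

\begin{lem}\label{l table}
The following table gives upper bounds for $d_0,\dots,d_3$ and $N$:
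\[
\begin{array}{c|cccc|c}
g & d_0 & d_1 & d_2 & d_3 & N\\
\hline
2 & 3 & 6 & 9 & 12 & 12\\
3 & 2 & 5 & 7 & 9 & 10\\
4 & 1 & 3 & 5 & 0 & 6\\
5 & 1 & 2 & 4 & 6 & 6\\
\geq 6 & 1 & 2 & 4 & 5 & 5
\end{array}
\]
Moreover, $\cC\simeq\MO_X(-2)^{\oplus 3}$ when $g=5$.
\end{lem}

\begin{proof}
The first row is Lemma \ref{l degrees}.
For $g=3$, the ring $\overline R$ in its proof has $\dim\overline R_1=g-2>0$.
Gorenstein duality gives $\overline R_3=\overline R_1\overline R_2$, so $d_0\leq 2$, and the second row follows.

Let $g\geq 4$. A general curve section $\Gamma$ of $X\subset\P^{g+1}$ is a smooth canonical curve of genus $g$.
Since $R$ is Cohen--Macaulay, the canonical ring of $\Gamma$ is the quotient of $R$ by a regular sequence of two linear forms,
and so it has the same numbers $d_i$.
We use the Noether--Enriques--Petri theorem, which holds in every characteristic \cite{SD73}:
the canonical ring is generated in degree one, and the ideal of $\Gamma$ is generated by quadrics
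unless the quadrics containing $\Gamma$ cut out a surface.
Thus $d_0=1$, and $d_1=2$ for $g\geq 5$ by Theorem \ref{t known}(4).
For $g=4$ (resp.\ $g=5$), the ring $R$ is a complete intersection of type $(2,3)$ (resp.\ $(2,2,2)$),
and $L_\bullet$ is a Koszul complex.

For $g\geq 6$, the resolution has length $c:=g-2\geq 4$.
As $\omega_R\simeq R(-1)$, we have $L_i\simeq L_{c-i}^\vee(-c-3)$.
For $1\leq i<c$, the generators of $L_{c-i}$ have degree at least $c-i+1$, whence $d_i\leq i+2$.
\end{proof}

\begin{thm}\label{t prime}
Theorem \ref{intro prime} holds, except possibly for global $F$-regularity when $p=3$ and $g\geq 7$.
\end{thm}

\begin{proof}
By Propositions \ref{p criterion} and \ref{p vanishing}, $X$ is globally quasi-$F$-regular if $p\geq d_1$,
and globally $F$-regular if $p\geq\max\{5,N\}$.
By Lemma \ref{l table}, only the case $g=p=5$ is left.
There $\cC\simeq\MO_X(-2)^{\oplus 3}$, so Proposition \ref{p vanishing}(2) applies with $m=5$ by \eqref{e ACM}.
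\end{proof}

\section{Genus at least 7 in characteristic three}\label{s three}

We now verify the conditions of Proposition \ref{p vanishing}(2) for $m=3$ and $g\geq 7$.
Conditions (ii) and (iii) come from a property of canonical curves, while (i) uses $\Pic X=\Z K_X$.

\subsection{Canonical curves}

The next lemma is equivalent to $H^1(\P^{g-1},\cI_\Gamma^2(4))=0$.
Vanishings of this kind were studied over $\mathbb C$ in \cite{Wah97} and \cite{ABS17}.
We need positive characteristic, so we give a direct proof.
It uses Petri's basis of quadrics and combinations of his syzygies (cf.\ \cite{SD73}, \cite{Sch91}).

\begin{lem}\label{l curve}
Let $\Gamma\subset\P^{g-1}$ be a smooth canonical curve of genus $g\geq 7$ whose ideal is generated by its space $Q$ of quadrics.
Set $\cK_\Gamma:=\Ker(Q\otimes\MO_\Gamma(-2)\to\cI_\Gamma/\cI_\Gamma^2)$.
Then $\Hom(\cK_\Gamma(3),\MO_\Gamma)=0$.
\end{lem}

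\begin{proof}
A homomorphism $\cK_\Gamma(3)\to\MO_\Gamma$ sends global sections to constants,
so it kills every section which has a zero.
It therefore suffices to show that such sections span the fibre at a general point.
The fibre at $P$ is the space of quadrics in $Q$ which are singular at $P$.

Take general points $P_1,\dots,P_{g-2}\in\Gamma$ and set $D:=\sum P_i$.
A general hyperplane section of $\Gamma$ is reduced and in linearly general position,
because $\Gamma$ is not strange (\cite[Theorem IV.3.9]{Har77}, \cite[Section 1]{Rat87}).
Hence $|K_\Gamma-D|$ is a base point free pencil; equivalently, $h^0(\Gamma,D+P)=1$ for all $P\in\Gamma$.
Choose coordinates $u,v,y_1,\dots,y_{g-2}$ such that $y_i$ is the only coordinate not vanishing at $P_i$,
and set $\fa:=(u,v)$.
On $\Gamma$, we have $\dv(u)=D+E$ and $\dv(v)=D+E'$ with $E\cap E'=\emptyset$.
As $h^0(\Gamma,D+P_2)=1$,
\begin{enumerate}
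\item[($\star$)] a linear form $l$ with $\dv(l)\geq E-P_2$ is a multiple of $u$.
\end{enumerate}

\begin{step}\label{s1}
Reduction modulo $\fa$ maps $Q$ isomorphically onto the span of the $y_iy_j$ with $i\neq j$.
\end{step}

The image lies in this span since $P_i\in\Gamma$, and both spaces have dimension $\binom{g-2}{2}$.
If $ul+vl'\in Q$, then $l'$ vanishes along $E$, so $l'\in ku$ by ($\star$).
The quadric is then divisible by $u$, and hence zero.

\begin{step}\label{s2}
Let $G$ be a cubic vanishing on $\Gamma$ with $G\equiv\alpha y_2^2 \pmod{\fa^2}$ for some $\alpha\in\langle u,v\rangle$. Then $G=0$.
\end{step}

After changing the basis $u,v$, we may assume $\alpha=\lambda u$ with $\lambda\in k$. Write
\[
G=u(\lambda y_2^2+ul_1+vl_2)+v^2l_3
\]
with linear forms $l_i$. The expression in parentheses vanishes along $D-P_2$.
Hence $l_3=0$ or $2D+2E'+\dv(l_3)\geq 2D+E-P_2$.
As $E\cap E'=\emptyset$, ($\star$) gives $l_3\in ku$.
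So $G=uq$, where $q\in Q$ and $q\equiv\lambda y_2^2\pmod{\fa}$. By Step \ref{s1}, $q=0$.

\begin{step}\label{s3}
Let $q\in Q$ be singular at $P_1$, with $q\equiv y_2y\pmod{\fa}$ for some $y\in\langle y_3,\dots,y_{g-2}\rangle$.
Then $q$ is the value at $P_1$ of a global section of $\cK_\Gamma(3)$ which vanishes at $P_3$.
\end{step}

By Step \ref{s1}, we can choose $q'\in Q$ with $q'\equiv y_1y\pmod{\fa}$, and then $q_u,q_v\in Q$ such that
\[
G:=y_1q-y_2q'-uq_u-vq_v\in\fa
\]
contains no monomial $uy_iy_j$ or $vy_iy_j$ with $i\neq j$.
Being singular at $P_1$, the quadric $q$ does not involve $y_1$.
Hence $uy_i^2$ and $vy_i^2$ can occur in $G$ only for $i=2$, and $G=0$ by Step \ref{s2}.
The required section is $q\otimes y_1-q'\otimes y_2-q_u\otimes u-q_v\otimes v$.

\begin{step}\label{s4}
The fibre at $P_1$ is spanned by quadrics to which Step \ref{s3} applies after a permutation of $P_2,\dots,P_{g-2}$.
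\end{step}

Let $f_{ij}\in Q$ be the lift of $y_iy_j$, and let $W$ be the span of the $f_{ij}$ with $i,j\geq 2$.
The fibre at $P_1$ is the kernel of $\tau:=\partial/\partial y_1$ on $W$.
For $q\in W$, the linear form $\tau(q)$ lies in $\langle u,v\rangle$ and vanishes on the tangent line of $\Gamma$ at $P_1$.
So $\tau$ takes values in the one-dimensional space $H^0(\Gamma,K_\Gamma-D-P_1)$.

Up to a scalar, $f_{ij}$ does not depend on the choice of coordinates.
For distinct $i,j,\ell$, smoothness of $f_{ij}$ at $P_\ell$ is an open condition on $(P_1,\dots,P_{g-2})$,
and the symmetric group permutes these conditions transitively.
Since our points are general, either all the $\tau(f_{ij})$ with $i,j\geq 2$ vanish or none does.
In the first case, the $f_{ij}$ are the desired quadrics.
In the second, rescale the $f_{ij}$ so that all $\tau(f_{ij})$ are equal.
Then $\Ker\tau$ is spanned by the differences $f_{ij}-f_{i\ell}$ with $i,j,\ell\geq 2$, which have the desired form.
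\end{proof}

\begin{prop}\label{p ii iii}
Let $X$ be a prime Fano threefold of genus $g\geq 7$.
\begin{enumerate}
\item $\Hom(\cK(j),\MO_X)=0$ for $j\geq 3$.
\item $H^2(X,\cC(j))=0$ for $j\geq 2$.
\item Multiplication by a general $s\in R_1$ maps $H^1(X,\cC(2))$ onto $H^1(X,\cC(3))$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $T:=\{s=0\}$, which is a smooth surface with $\omega_T\simeq\MO_T$.
For a smooth curve section $\Gamma$ of $X$, restriction identifies $I_2$ with $Q$ and $\cC|_\Gamma$ with $\cI_\Gamma/\cI_\Gamma^2$.
Thus $\cK|_\Gamma\simeq\cK_\Gamma$.
Such curves cover dense subsets of $X$ and of $T$, so Lemma \ref{l curve} gives
\[
\Hom(\cK(3),\MO_X)=\Hom(\cK(3)|_T,\MO_T)=0.
\]
This implies (1), as $\MO_X(1)$ has a nonzero section.
By Serre duality, we get $H^3(X,\cK(j))=0$ for $j\geq 2$ and $H^2(T,\cK(3)|_T)=0$.
By \eqref{e ACM}, we also have $H^2(X,\cE_1(j))=H^1(T,\cE_1(3)|_T)=0$.
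The sequence $0\to\cK\to\cE_1\to\cC\to 0$ now gives (2) and $H^1(T,\cC(3)|_T)=0$.
The latter implies (3).
\end{proof}

\subsection{Del Pezzo fourfolds}

If condition (i) fails, then $X$ turns out to be a quadric section of a del Pezzo fourfold.
This does happen in genus $6$ (cf.\ \cite{DK18}).
For $g\geq 7$, smooth fourfolds of this kind are excluded in \cite[Lemma 2.3]{KanT26b}; ours may have isolated singularities.
We use two classical facts.
\begin{enumerate}
\item[(a)] If $Y$ is a Fano threefold with $\Pic Y=\Z H$ and $-K_Y\sim 2H$, then $H^3\leq 5$
(\cite{Meg98}, \cite[Section 2]{Tan23}).
\item[(b)] Let $A$ be an ample effective Cartier divisor on a projective Cohen--Macaulay scheme of pure dimension four.
If $H^i(A,\MO_A(-mA))=0$ for $i\in\{1,2\}$ and all $m>0$, then $\varinjlim_V\Pic V\to\Pic A$ is bijective,
where $V$ runs over the open neighbourhoods of $A$ \cite[Expos\'e XII, Corollaire 3.6]{SGA2}.
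\end{enumerate}

\begin{prop}\label{p i}
For a prime Fano threefold $X$ of genus $g\geq 7$, we have $H^3(X,\cC(1))=0$.
\end{prop}

\begin{proof}
Otherwise, Serre duality gives a nonzero map $\cC\to\MO_X(-2)$,
and hence a nonzero graded $S$-linear map $\varphi\colon I\to R(-2)$.
Choose a basis $q_0,\dots,q_r$ of $I_2$ with $\varphi(q_0)=1$ and $\varphi(q_i)=0$ for $i\geq 1$.
Set $J:=(q_1,\dots,q_r)$.

We claim that $q_0$ is a nonzerodivisor on $S/J$, that is, $a_0\in J$ for every syzygy $\sum a_iq_i=0$.
Applying $\varphi$ to the syzygy shows $a_0\in I$. So we may define
\[
\psi\colon\Syz\to R(-4),\qquad(a_0,\dots,a_r)\mapsto\varphi(a_0).
\]
A Koszul relation has $a_0\in J$, so $\psi$ kills $\Kos$.
By Lemma \ref{l sequences}, $\psi$ induces a map $\cK\to\MO_X(-4)$, which is zero by Proposition \ref{p ii iii}(1).
As $R$ is a domain, $\psi=0$.
Now $\Syz$ is generated in degrees $\leq 4$ (Lemma \ref{l table}).
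For a homogeneous generator, $a_0$ is an element of $I$ of degree $\leq 2$ with $\varphi(a_0)=0$, so $a_0\in J$.
This proves the claim.

It follows that $S/J$ is Gorenstein with canonical module $(S/J)(-3)$.
The scheme $Z:=\Proj S/J$ has dimension four and degree $g-1$, and $X=Z\cap\{q_0=0\}$ is an ample Cartier divisor on it.
Hence $X$ lies in the smooth locus $Z^\circ$, and $Z\setminus Z^\circ$ is finite.
A general hyperplane section $Y\subset Z^\circ$ is a Fano threefold with $-K_Y\sim 2H$ and $H^3=g-1\geq 6$,
where $H$ is the hyperplane class.

Both $X$ and $Y$ are arithmetically Cohen--Macaulay, so (b) applies to them.
An open neighbourhood of either one in $Z^\circ$ has finite complement, and hence the same Picard group as $Z^\circ$.
Thus restriction gives isomorphisms
\[
\Pic X\xleftarrow{\ \simeq\ }\Pic Z^\circ\xrightarrow{\ \simeq\ }\Pic Y,
\]
which preserve the hyperplane class. So $\Pic Y=\Z H$, contradicting (a).
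\end{proof}

\begin{thm}\label{t three}
In characteristic $3$, every prime Fano threefold $X$ of genus $g\geq 7$ is globally $F$-regular.
\end{thm}

\begin{proof}
We have $d_0=1$ and $d_1=2$. Consider Proposition \ref{p vanishing}(2) with $m=3$.
Condition (i) holds by Proposition \ref{p i} and \eqref{e C},
and conditions (ii) and (iii) hold by Proposition \ref{p ii iii}.
Hence $H^1(X,\Omega^2_X(3))=0$.
Propositions \ref{p vanishing}(1) and \ref{p criterion}(2) complete the proof.
\end{proof}

\end{document}
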